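\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbb I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Size Bounds for Bootstrap Anytime-Valid Tests with Degenerate U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boot-AVT monitors a degenerate $U$-statistic from sample size $m$ onward with bootstrap critical values. Apart from Monte Carlo error, its size distortion was known to be $O\{(\log\log m)^{1/2}(\log m)^{-p/2}\}$ when the kernel has $p>2$ moments and summable eigenvalues. We remove the spectral condition, prove that the size converges to the nominal level under a second moment alone, and find the optimal rate. For $p>2$ the distortion is $o\{(\log m)^{-p}\}$, and no faster rate holds for all such kernels. The slow part of the error is conservative and comes from the earliest bootstrap statistics. We then calibrate the same statistic and boundary with Ornstein--Uhlenbeck multipliers. The distortion becomes polynomial for every $p>2$. For bounded kernels and $B$ replications it is $O(m^{-1/2+\delta}+B^{-1})$ for every $\delta>0$, whatever the spectrum.
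\end{abstract}

\section{Introduction}

A test that is recomputed after every observation must control the probability of ever rejecting a true null hypothesis. In the asymptotic approach to this problem, monitoring begins at sample size $m$, and the overall error probability is required to approach $\alpha$ as $m$ grows \citep{RS70,WS24}. The value of such a guarantee depends on the speed of this convergence.

The Cram\'er--von Mises statistic, the maximum mean discrepancy (MMD) and the Hilbert--Schmidt independence criterion (HSIC) are degenerate $U$-statistics under their null hypotheses. Their sequential limit is a Gaussian chaos process with unknown eigenvalues. \citet{CHL26} obtain conservative boundaries for this process when the eigenvalues are summable. \citet{LCH26} reweight the statistic so that the limit is Brownian, assuming four moments. Both prove asymptotic validity without a rate for the size. In change-point monitoring, \citet{BHT25} show that square summability of the eigenvalues suffices for limit theory. At a fixed sample size, \citet{CH26} give quantitative chaos approximations that need no spectral decay.

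The closest work is that of \citet{LFPW26}, who introduce Boot-AVT. This test uses a logarithmic boundary whose intercept is re-estimated at time $n$ from $B_n$ multiplier bootstrap replications. Their main result, Theorem~4 of that paper, assumes summable eigenvalues, $p>2$ moments and $B_n/\log n\to\infty$. It bounds the size distortion by a constant times
\begin{equation}\label{eq:old}
 (\log\log m)^{1/2}(\log m)^{-p/2}+\sup_{n\ge m}\{\log(n+1)/B_n\}^{1/2}.
\end{equation}
For oracle critical values they obtain a polynomial rate, with an exponent that depends on the boundary and the spectrum and never exceeds $1/432$. We know of no better bound for either problem.

Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item We prove that Boot-AVT has asymptotic size $\alpha$ under a second moment and $B_n\to\infty$, with no condition on the eigenvalues. For $p>2$ we replace the first term of \eqref{eq:old} by $o\{(\log m)^{-p}\}$, and the second by a term that is informative even for constant $B_n$. These bounds extend to several kernels.
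\item We show that $o\{(\log m)^{-p}\}$ is optimal, already for kernels of rank one. For bounded kernels the rate is polynomial, but its exponent can be arbitrarily small.
\item We give a calibration whose size distortion is $O(m^{-1/2+\delta}+B^{-1})$ for bounded kernels. It rests on a bound of Berry--Esseen type for the crossing probability of a degenerate $U$-process over an infinite horizon. The exponent depends neither on the spectrum nor on the slope of the boundary.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and recalls Boot-AVT. Section~\ref{sec:method} states the main results, and Section~\ref{sec:multi} treats several kernels. Section~\ref{sec:end} lists what remains open. The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$ on $\mathbb R^d$. Let $U_n$ be the $U$-statistic of $X_1,\ldots,X_n$ with a symmetric kernel $h$ of degree $q\ge2$. We test $H_0:\E h=\theta_0$ against $\E h>\theta_0$ using
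\[
 T_n=n(U_n-\theta_0)\Big/\binom q2 .
\]
Probabilities are computed under $H_0$. The level $\alpha\in(0,1)$ and a slope $c>0$ are fixed. Write $g(x,y)=\E h(x,y,X_3,\ldots,X_q)-\theta_0$ and $\sigma^2=\E g^2(X_1,X_2)$.

\begin{assumption}\label{ass:h}
For some $p\ge2$, $\E|h(X_1,\ldots,X_q)|^p<\infty$. Moreover $\E g(x,X_2)=0$ for $P$-almost all $x$, and $\sigma>0$.
\end{assumption}

The integral operator with kernel $g$ is Hilbert--Schmidt, and its eigenvalues satisfy $\sum_\ell\lambda_\ell^2=\sigma^2$. Nothing more is assumed about them. Let $Y_1,Y_2,\ldots$ be independent stationary Ornstein--Uhlenbeck (OU) processes with covariance $e^{-|s-s'|/2}$, and put
\[
 Q(s)=\sum_\ell\lambda_\ell\{Y_\ell^2(s)-1\},\qquad H=\sup_{s\ge0}\{Q(s)-cs\},\qquad F(x)=\pr(H\le x).
\]
The process $Q$ is the limit of $T_n$ on the time scale $s=\log(n/m)$.

We now recall the procedure of \citet{LFPW26}. For $S\subset\{1,\ldots,k\}$, let $\widehat g_k(S)$ be the average of $h$ over the $q$-subsets of $\{1,\ldots,k\}$ that contain $S$. Put $\widehat h_k(i,j)=\widehat g_k(\{i,j\})-\widehat g_k(\{i\})-\widehat g_k(\{j\})+U_k$.

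\begin{assumption}\label{ass:xi}
The multipliers $\xi_i^b$, $i,b\ge1$, are i.i.d.\ and independent of the data. They have mean zero, variance one and a finite $p$th moment.
\end{assumption}

The bootstrap statistics and their penalized maxima are
\[
 T_k^{*b}=\frac2{k-1}\sum_{i<j\le k}\xi_i^b\xi_j^b\,\widehat h_k(i,j),\qquad
 H_n^{*b}=\max_{q\le k\le n}\{T_k^{*b}+c\log(k/n)\}.
\]
We omit $b$ when $b=1$. Given deterministic integers $B_n\ge1$, let $\widehat F_n$ be the empirical distribution function of $H_n^{*1},\ldots,H_n^{*B_n}$, and let $\widehat\kappa_n=\inf\{x:\widehat F_n(x)\ge1-\alpha\}$. The size of Boot-AVT is
\[
 \alpha_m=\pr\{T_n-c\log(n/m)>\widehat\kappa_n\text{ for some }n\ge m\}.
\]
Constants $C$ may depend on $h$, $P$, the multiplier law, $\alpha$ and $c$. They do not depend on $m$ or on the numbers of replications.

\section{Methodology}\label{sec:method}

We first determine the size distortion of Boot-AVT and locate its source. We then change the calibration to remove that source.

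\subsection{The size of Boot-AVT}

Put $\underline B_m=\inf_{n\ge m}B_n$ and
\[
 \mu_m=\bigl[\log\{2+\min(\underline B_m,m)\}/\underline B_m\bigr]^{1/2}.
\]
Up to a constant, $\mu_m$ is never larger than the second term of \eqref{eq:old}. For constant $B_n=B$, that term is infinite, whereas $\mu_m\le\{\log(2+B)/B\}^{1/2}$.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:h} and~\ref{ass:xi} hold.
\begin{enumerate}[label=(\alph*)]
\item If $p=2$ and $B_n\to\infty$, then $\alpha_m\to\alpha$.
\item If $p>2$, there is $\gamma>0$ such that, for every sequence $B_n$,
\[
 -o\{(\log m)^{-p}\}-C\mu_m\le\alpha_m-\alpha\le Cm^{-\gamma}+C\mu_m .
\]
\item If $h$ is bounded and the multipliers are sub-Gaussian, then $|\alpha_m-\alpha|\le C(m^{-\gamma}+\mu_m)$ for some $\gamma>0$.
\end{enumerate}
\end{theorem}

Part (b) shows that a logarithmic error can only make the test conservative. The reason is that $H_n^*$ never discards its first terms. They are based on a few observations and are penalized only by about $c\log n$. The next result bounds the size on both sides in terms of these early statistics.

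\begin{proposition}\label{prop:two}
Suppose Assumptions~\ref{ass:h} and~\ref{ass:xi} hold with $p>2$, and let $0<a\le1/2$. There is $\gamma>0$, depending only on $p$, $a$ and $c/\sigma$, such that for large $m$
\begin{align*}
 \alpha_m&\ge\alpha-\pr\Bigl(\max_{q\le k\le m^a}T_k^*>\tfrac c4\log m\Bigr)-C(m^{-\gamma}+\mu_m),\\
 \alpha_m&\le\alpha-\alpha(1-\alpha)\,\pr(T_{q+1}^*>3c\log m)+C(m^{-\gamma}+\mu_m).
\end{align*}
If the maximum defining $H_n^{*b}$ is restricted to $k>m^a$, then $|\alpha_m-\alpha|\le C(m^{-\gamma}+\mu_m)$.
\end{proposition}

The second inequality yields matching lower bounds. The kernel below has rank one, so these bounds also apply under the assumptions of \citet{LFPW26}.

\begin{theorem}\label{thm:lower}
Let $h(x,y)=xy$ and $\theta_0=0$. Let the multipliers be standard normal and $B_n\ge n$.
\begin{enumerate}[label=(\alph*)]
\item For every $p>2$ and every sequence $\epsilon_m\to0$, there is a symmetric law with $\E|X_1|^p<\infty$ such that $\alpha-\alpha_m\ge\epsilon_m(\log m)^{-p}$ for infinitely many $m$.
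\item For every $\beta>0$, there is a bounded symmetric law with variance one such that $\alpha-\alpha_m\ge m^{-\beta}$ for all large $m$.
\end{enumerate}
\end{theorem}

\subsection{Calibration by Ornstein--Uhlenbeck multipliers}

Theorem~\ref{thm:lower} rules out any universal polynomial rate for Boot-AVT. We therefore keep the statistic and the boundary, but let the multipliers carry the time index. Let $\xi_i^b(\cdot)$ be independent stationary OU processes, independent of the data. For $b=1,\ldots,B$ define
\[
 H^{\circ b}=\max_{0\le k\le m\log^2m}\Bigl\{\frac1m\sum_{i\ne j\le m}\xi_i^b(k/m)\,\xi_j^b(k/m)\,\widehat h_m(i,j)-\frac{ck}m\Bigr\}.
\]
Let $\widehat\kappa^\circ$ be the $\lceil(1-\alpha)B\rceil$th smallest of these values. The test rejects at the first $n\ge m$ with $T_n-c\log(n/m)>\widehat\kappa^\circ$. Its size is $\alpha_m^\circ=\pr(J_m>\widehat\kappa^\circ)$, where
\[
 J_m=\sup_{n\ge m}\{T_n-c\log(n/m)\}.
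\]

\begin{theorem}\label{thm:fast}
There is an absolute constant $C_0$ with the following property. Suppose Assumption~\ref{ass:h} holds with $p>2$, and put $\epsilon_m=m^{-(p-2)/(2p+C_0)}$. Then, for every compact interval $I\subset\{x:0<F(x)<1\}$ and every $B\ge1$,
\[
 \sup_{x\in I}|\pr(J_m\le x)-F(x)|\le C_I\epsilon_m,\qquad |\alpha_m^\circ-\alpha|\le C(\epsilon_m+B^{-1}).
\]
In particular, if $h$ has moments of all orders, then $\alpha_m^\circ=\alpha+O(m^{-1/2+\delta}+B^{-1})$ for every $\delta>0$.
\end{theorem}

The last statement covers the Cram\'er--von Mises statistic, and MMD and HSIC with bounded kernels. Even a bootstrap with the exact null law has size $1-\lceil(1-\alpha)B\rceil/(B+1)$, so a term of order $B^{-1}$ is in general unavoidable. The exponent $1/2$ is the classical one for boundary crossing by a scalar random walk \citep{Nag70}. It is also the order of the correction for discrete monitoring \citep{Sie85,GM10}.

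The proof replaces observations by Gaussian increments one at a time. This requires a Taylor expansion of the limiting survival probability. The difficulty is that one observation need not move the limit process in a Cameron--Martin direction, so Gaussian smoothing is not directly available. We construct an adapted shift that cancels the perturbation more and more accurately as the path approaches the boundary, and then expand its Girsanov density. Changes of measure of this kind are used for gradient and Harnack estimates by \citet{Tha97} and \citet{ATW06}.

\subsection{Sequential implementation}

Let $\widehat A$ be the $m\times m$ matrix with entries $\widehat h_m(i,j)/m$ and zero diagonal. Given the data, the quadratic form in $H^{\circ b}$ has the law of $Q$ with the eigenvalues of $\widehat A$. It can thus be simulated from one diagonalization and $m$ Gaussian autoregressions per replication. In this form the method is a sequential version of the spectral calibration of \citet{GFHS09}; see also \citet{BHT25}. The calibration is done once, and afterwards only $U_n$ is updated. Under a fixed alternative $T_n$ grows linearly almost surely, so the test has power one.

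\begin{remark}
Theorem~\ref{thm:fast} remains true for any simulation horizon longer than $\log^2m$. A longer horizon is sensible when $c/\sigma$ is small, since the maximum of $Q(s)-cs$ may then occur late.
\end{remark}

\section{Extension to multiple kernels}\label{sec:multi}

Let $h_1,\ldots,h_J$ be a fixed collection of kernels, each divided by a fixed positive scale, and let $q$ be their largest degree. Boot-AVT-Multi \citep{LFPW26} replaces $T_n$ and $T_k^{*b}$ by their maxima over the collection, with the same multipliers for all kernels. The following result improves the size bound in their Theorem~5.

\begin{theorem}\label{thm:multi}
Suppose every $h_j$ satisfies Assumption~\ref{ass:h} and the multipliers satisfy Assumption~\ref{ass:xi}. Then Theorem~\ref{thm:main} holds for the size of Boot-AVT-Multi.
\end{theorem}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:main} and~\ref{thm:lower} settle the optimal dependence of the size of Boot-AVT on $m$ under a moment assumption. We have not shown that the Monte Carlo term $\mu_m$ is optimal. For the new calibration, the natural target is the rate $m^{-1/2}$ under a fixed small number of moments. Theorem~\ref{thm:fast} falls short of this: it loses a factor $m^\delta$, and its exponent approaches $1/2$ only as $p\to\infty$. We have not computed $C_0$ or proved a lower bound for this test. Its finite-sample performance also remains to be studied.

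\appendix

\section{Proofs for Boot-AVT}\label{app:A}

\subsection{Auxiliary bounds}

For a symmetric canonical kernel $f$ and i.i.d.\ arguments $\zeta_i$, write $T_k(f)=2(k-1)^{-1}\sum_{i<j\le k}f(\zeta_i,\zeta_j)$. The kernel $g^*\{(x,\xi),(x',\xi')\}=\xi\xi'g(x,x')$ is canonical and has the same nonzero eigenvalues as $g$. Let $f^M$ be the canonical projection of $f\one(|f|\le M)$. Then $|f^M|\le4M$, $\|f^M\|_p\le4\|f\|_p$ and
\[
 \|f-f^M\|_2\le t_f(M):=\|f\one(|f|>M)\|_2\le M^{1-p/2}\|f\|_p^{p/2}.
\]

\begin{lemma}\label{lem:mom}
For $r\ge2$, $n\ge2$ and $1\le v\le n$,
\begin{gather}
 \Bigl\|\max_{n\le k\le3n}|T_k(f)|\Bigr\|_r\le C_r(\|f\|_2+n^{1/r-1/2}\|f\|_r),\label{eq:ros}\\
 \Bigl\|\max_{n\le k\le n+v}|T_k(f)-T_n(f)|\Bigr\|_r\le C_r(v/n)^{1/2}\|f\|_r.\label{eq:osc}
\end{gather}
Moreover, for $n\ge q$,
\begin{equation}\label{eq:rem}
 \Bigl\|\sup_{k\ge n}|T_k-T_k(g)|\Bigr\|_p+\Bigl\|\sup_{k\ge n}|T_k^*-T_k(g^*)|\Bigr\|_p\le Cn^{-1/2}.
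\end{equation}
\end{lemma}

\begin{proof}
The sum of a canonical kernel with $\ell$ arguments over distinct indices up to $k$ is a martingale in $k$. Doob's inequality and $\ell$ applications of Burkholder's inequality bound the $L^r$ norm of its maximum over $k\le n$ by $Cn^{\ell/2}\|f\|_r$. For $\ell=2$ the differences $d_k=\sum_{i<k}f(\zeta_i,\zeta_k)$ satisfy $\|d_k\|_r\le Ck^{1/2}\|f\|_r$, which gives \eqref{eq:osc}. Rosenthal's martingale inequality bounds the $r$th moment of the maximum by
\[
 C\,\E\Bigl\{\sum_{k\le n}\Bigl\|\sum_{i<k}f(\zeta_i,\cdot)\Bigr\|_{L^2}^2\Bigr\}^{r/2}+C\sum_{k\le n}\E|d_k|^r .
\]
By Rosenthal's inequality in Hilbert space, this is at most $C(n^r\|f\|_2^r+n^{r/2+1}\|f\|_r^r)$. This gives \eqref{eq:ros}.

Summation over dyadic blocks shows that Hoeffding components of order at least three contribute $O(n^{-1/2})$ to \eqref{eq:rem}. This proves the claim for $T_k$. For $T_k^*$, assume $\theta_0=0$, since $\widehat h_k$ is unchanged by adding a constant to $h$. Expand $\widehat h_k$ and sort the terms by coincidences among indices. This writes $T_k^*/k$ as a finite combination of $U$-statistics with kernels $\xi_1\xi_2h(X_S)$, $|S|=q$. The term from $\widehat g_k(\{i,j\})$ has $S\supset\{1,2\}$ and coefficient one. Every other term has either $S\not\supset\{1,2\}$ and a bounded coefficient, or a coefficient $O(1/k)$. Each nonzero Hoeffding component involves both indices $1$ and $2$. The component of order two is $\xi_1\xi_2\E\{h(X_S)\mid X_1,X_2\}$, which equals $g^*$ if $S\supset\{1,2\}$ and vanishes otherwise. The claim follows.
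\end{proof}

\begin{lemma}\label{lem:lim}
There is an absolute constant $C_*$ such that, for $0<\eta\le1$, the variables $\sup_{s\le1}|Q(s)|$ and $\eta^{-1/2}\sup_{s\le\eta}|Q(s)-Q(0)|$ exceed $x$ with probability at most $C_*e^{-x/(C_*\sigma)}$. With $\nu=c/(2C_*\sigma)$, the supremum defining $H$ is attained in $[0,L]$ except with probability $Ce^{-\nu L}$. Also $F(x+t)-F(x)\le Ct^{1/5}$ for all $x$ and $t>0$.
\end{lemma}

\begin{proof}
The process $e^sQ(s)$ is a continuous martingale in the second Gaussian chaos. By Doob's inequality and hypercontractivity, both variables have $L^r$ norm at most an absolute constant times $r\sigma$. This gives the tail bounds. If the supremum is attained after $L$, then $Q(0)<-cL/2$ or $Q(s)>cs/2$ for some $s\ge L$. A union bound over unit intervals gives the second claim.

By stationarity, $\sup_{s\ge\eta}\{Q(s)-cs\}$ has the law of $H-c\eta$. Hence
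\begin{equation}\label{eq:shift}
 F(x+c\eta)-F(x)=\pr\Bigl[\sup_{s\le\eta}\{Q(s)-cs\}>x\ge\sup_{s\ge\eta}\{Q(s)-cs\}\Bigr].
\end{equation}
On this event $|Q(0)-x|\le c\eta+\sup_{s\le\eta}|Q(s)-Q(0)|$. The last supremum exceeds $\eta^{2/5}$ with probability $O(\eta^{1/5})$. Conditioning on all coordinates but one gives $\pr\{|Q(0)-x|\le t\}\le Ct^{1/2}$. The H\"older bound follows.
\end{proof}

The next lemma uses finite partitions and Lindeberg replacement, as \citet{CH26} do at a fixed sample size. For kernels $f_1,\ldots,f_J$ on one sample, let $Q_1,\ldots,Q_J$ be their chaos processes, built from a single cylindrical OU process on $L^2$.

\begin{lemma}\label{lem:crude}
Let $n\ge2$, $L\ge1$ and $|b|\le c$. The L\'evy distance between
\[
 \max_j\max_{n\le k\le ne^L}\{T_k(f_j)+b\log(k/n)\}\quad\text{and}\quad\max_j\sup_{0\le s\le L}\{Q_j(s)+bs\}
\]
is at most $CL^3\{n^{-1/100}+\max_jt_{f_j}(n^{1/100})^{2/3}\}$, where $C$ depends only on $J$ and $c$.
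\end{lemma}

\begin{proof}
A change of $L^r$ norm $t$ costs at most $t^{r/(r+1)}$ in L\'evy distance. Put $M=n^{1/100}$ and $\eta=n^{-1/10}$. Replacing $f_j$ by $f_j^M$ changes both variables by at most $CL^{1/2}\max_jt_{f_j}(M)$ in $L^2$. Next restrict both maxima to $d\le CL/\eta$ integer times whose logarithms are at most $2\eta$ apart. By \eqref{eq:osc} and Lemma~\ref{lem:lim}, this changes them by at most $CM(L\eta)^{1/4}$ in $L^4$.

Conditional expectations on refining finite partitions preserve canonicity and the bound $4M$, and they converge in $L^2$. We may therefore assume $f_j^M(\zeta,\zeta')=\ip{A_j\phi(\zeta)}{\phi(\zeta')}$, where $\phi$ is a centered finite-dimensional vector with identity covariance. Replace the vectors $\phi(\zeta_i)$ by standard normal vectors $G_i$, one at a time. Each statistic is affine in the $i$th vector. Given that vector, its linear part is a normalized sum of independent centered terms, and its $L^3$ norm is at most $CM(i\vee n)^{-1/2}$. Take as test function a product of $dJ$ smooth steps of width $1/M$. The Taylor terms of orders one and two cancel. The total error is at most
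\[
 C(dM)^3M^3\sum_i(i\vee n)^{-3/2}\le CL^3n^{-0.14}.
\]
Finally, with $W_k=\sum_{i\le k}G_i$, the Gaussian statistic is $(k-1)^{-1}\{\ip{A_jW_k}{W_k}-\sum_{i\le k}\ip{A_jG_i}{G_i}\}$. It differs from $\ip{A_jW_k}{W_k}/k-\tr A_j$ by $O(Mk^{-1/2})$ in $L^2$. The latter has the law of $Q_j\{\log(k/n)\}$, jointly in $j$ and $k$.
\end{proof}

Apply Lemma~\ref{lem:crude} to $\pm g$ and $\pm g^*$ with $b=0$. With Lemmas~\ref{lem:mom} and~\ref{lem:lim}, this gives
\begin{equation}\label{eq:tail}
 \pr\Bigl\{\max_{n\le k\le3n}(|T_k|\vee|T_k^*|)>x\Bigr\}\le
 \begin{cases}Cx^{-2},&p=2,\\ Ce^{-x/(2C_*\sigma)}+Cn^{-\gamma},&p>2,\end{cases}
\end{equation}
where $\gamma>0$ depends only on $p$. The same bound holds for $T_k(g^M)$, uniformly in $M$.

\subsection{Proof of Proposition~\ref{prop:two}}

Below, $\gamma$ and $\beta$ are positive and depend only on $p$, $a$ and $c/\sigma$. Put
\[
 \epsilon=\max(m^{-\beta},1/\underline B_m),\qquad L=\lceil2\nu^{-1}\log(1/\epsilon)\rceil,\qquad k_0=\lfloor m^a\rfloor .
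\]
We may assume that $\epsilon$ is small, since otherwise the claims are trivial. We take $\beta$ so small that $L\le\log m$, and that each error $m^{-\gamma}$ below is at most $\epsilon^{12}$. Write $y_n=T_n-c\log(n/m)$, and let $\pr^*$ be probability given the data.

\emph{Step 1: late rejections.} Let $n_j=\lceil me^j\rceil\le n\le me^{j+1}$. Rejection at $n$ requires $T_n>cj/2$ or $\widehat\kappa_n<-cj/2$. Since $H_n^{*b}\ge T_{n_j}^{*b}-c$, the second event requires that a fraction at least $1-\alpha$ of the first $B_n$ replications satisfy $T^{*b}_{n_j}<c-cj/2$. Averages of conditionally i.i.d.\ indicators form a reverse martingale. So the probability that this happens for any number of replications is at most $\pr(T_{n_j}^*<c-cj/2)/(1-\alpha)$. Summing \eqref{eq:tail} over $j\ge L$ shows that rejection after $me^L$ has probability $O(\epsilon)$.

\emph{Step 2: the monitored maximum.} Let $J'$ be the maximum of $T_n(g)-c\log(n/m)$ over $m\le n\le me^L$, computed after replacing $X_1,\ldots,X_{k_0}$ by independent copies. The replacement changes $(n-1)T_n(g)$ by a martingale of variance $O(k_0n)$. With \eqref{eq:rem}, this gives $\|J'-\max_{m\le n\le me^L}y_n\|_2\le Cm^{-1/4}$. By Lemmas~\ref{lem:lim} and~\ref{lem:crude}, $F(J')$ is within Kolmogorov distance $O(\epsilon)$ of the uniform law. Also $F(\max y_n)=F(J')+O(\epsilon)$ outside an event of probability $O(\epsilon)$.

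\emph{Step 3: the bootstrap law.} Define
\[
 \pi=\pr^*\Bigl(\max_{q\le k\le k_0}T_k^*>\tfrac c4\log m\Bigr),\qquad \pi'=\pr^*(T_{q+1}^*>3c\log m).
\]
Both are functions of $X_1,\ldots,X_{k_0}$, and so are independent of $J'$. Let $T_k'$ be $T_k(g^*)$ with the first $q+1$ multipliers replaced by independent copies. Put $G_n=\max_{k_0<k\le n}\{T_k'+c\log(k/n)\}$ and $\Delta=\sup_{k>k_0}|T_k^*-T_k'|$. As in Step~2, $\|\Delta\|_2\le Ck_0^{-1/2}$. Under $\pr^*$, the variable $G_n$ is independent of $T^*_{q+1}$. For $m\le n\le m^2$ and $|x|\le\frac c4\log m$ we therefore have
\begin{equation}\label{eq:sand}
\begin{aligned}
 \pr^*(H_n^*\le x)&\ge\pr^*(G_n\le x-\epsilon^5)-\pi-\pr^*(\Delta>\epsilon^5),\\
 \pr^*(H_n^*\le x)&\le(1-\pi')\pr^*(G_n\le x+\epsilon^5)+\pr^*(\Delta>\epsilon^5).
\end{aligned}
\end{equation}
By Markov's inequality, $\pr^*(\Delta>\epsilon^5)\le\epsilon$ outside an event of probability $O(\epsilon)$.

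To control $\pr^*(G_n\le x)$ we use two independent replications, a device of \citet{Hoe52}. The corresponding copies of $g^*$ have orthogonal eigenfunctions, so their chaos processes are independent copies of $Q$. Since $Q$ is reversible, $\sup_{s\le L'}\{Q(s)+c(s-L')\}$ has the law of $\sup_{s\le L'}\{Q(s)-cs\}$. Here $L'=\log\{n/(k_0+1)\}$ lies between $\frac13\log m$ and $2\log m$. Lemmas~\ref{lem:lim} and~\ref{lem:crude} give $\E[\pr^*(G_n\le x)^j]=F(x)^j+O(m^{-\gamma})$ for $j=1,2$. Hence
\begin{equation}\label{eq:cheb}
 \E\{\pr^*(G_n\le x)-F(x)\}^2\le Cm^{-\gamma}.
\end{equation}

\emph{Step 4: uniformity.} Choose points $x_j$ with $F(x_j)=j\epsilon$ for $1\le j\le1/\epsilon-1$. By Lemma~\ref{lem:lim}, $|x_j|\le\frac c4\log m$ if $\beta$ is small. Cover the integers in $[m,me^L]$ by a grid whose logarithms are at most $\epsilon^5$ apart. There are $O(L\epsilon^{-6})=O(\epsilon^{-7})$ pairs $(n,x_j)$. At each pair, \eqref{eq:cheb} controls the probabilities involving $G_n$ in \eqref{eq:sand} to within $\epsilon$, except with probability $O(\epsilon^8)$. The reverse martingale form of Hoeffding's inequality gives
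\[
 \pr^*\Bigl\{\sup_{B\ge\underline B_m}\Bigl|\frac1B\sum_{b\le B}\one(H_n^{*b}\le x_j)-\pr^*(H_n^*\le x_j)\Bigr|>t\Bigr\}\le2e^{-2\underline B_mt^2}.
\]
This equals $2\epsilon^8$ for $t=2\{\log(1/\epsilon)/\underline B_m\}^{1/2}\le2\mu_m$. Now $H_n^{*b}+c\log n$ is nondecreasing in $n$, and $F$ is H\"older continuous. The bounds thus extend from the grid. With $\epsilon'=C(\epsilon+t)$, outside an event of probability $O(\epsilon)$ and for all $m\le n\le me^L$,
\begin{align*}
 \widehat F_n(x)&\ge F(x)-\pi-\epsilon'&&\text{for all }x,\\
 \widehat F_n(x)&\le(1-\pi')F(x)+\epsilon'&&\text{whenever }F(x)\le1-\epsilon'.
\end{align*}

\emph{Step 5: conclusion.} By the first inequality and the continuity of $F$, the test rejects if $F(y_n)>1-\alpha+\pi+\epsilon'$. Step~2 then gives $\alpha_m\ge\alpha-\E\pi-C\epsilon'$. By the second inequality, rejection at $n\le me^L$ implies $F(y_n)\ge\min\{1,(1-\alpha)(1+\pi')\}-2\epsilon'$. Steps~1 and~2 give
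\[
 \alpha_m\le\E\{\alpha-(1-\alpha)\pi'\}_++C\epsilon'\le\alpha-\alpha(1-\alpha)\E\pi'+C\epsilon'.
\]
Since $\epsilon'\le C(m^{-\beta}+\mu_m)$, both inequalities follow. For the restricted maximum, \eqref{eq:sand} holds with $\pi=\pi'=0$ and the rest is unchanged.\qed

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:multi}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Repeat the preceding proof with $\epsilon$ and $L$ fixed, $t=\epsilon$, $k_0=\lfloor me^{-L}\rfloor$ and no replacements. Take $\pi'=0$ and
\[
 \pi=\pr^*\Bigl[\max_{q\le k\le k_0}\{T_k^*+c\log(k/m)\}>-cL/2\Bigr].
\]
Then \eqref{eq:sand} holds for $x\ge-cL/2$, which covers the $x_j$ when $L$ is large. Summing the first bound in \eqref{eq:tail} over blocks shows that $\E\pi$ and the probability in Step~1 are at most $C/L$. In particular $\pr(\pi>\epsilon)\le C/(L\epsilon)$, so Step~5 needs no independence. All windows now have bounded logarithmic length, and $t_f(M)\to0$. The errors from Lemma~\ref{lem:crude}, from \eqref{eq:rem} and from Hoeffding's inequality therefore vanish as $m\to\infty$. The upper limit of the left side of \eqref{eq:cheb} is at most $Ce^{-\nu L}$. Thus
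\[
 \limsup_{m\to\infty}|\alpha_m-\alpha|\le C\{\epsilon+(L\epsilon)^{-1}+L\epsilon^{-8}e^{-\nu L}\}.
\]
Let $L\to\infty$ and then $\epsilon\to0$.

(b) Take $a=1/2$ and $x=\frac c4\log m$. We must show that $\pr(\max_{k\le m^{1/2}}T_k^*>x)=o(x^{-p})$. On the block $2^j\le k<2^{j+1}$, split $g^*$ into $f_j=(g^*)^{M_j}$ and $g^*-f_j$, where $M_j=2^{j/4}$. By \eqref{eq:ros}, the block maxima of $|T_k(f_j)|$ are bounded in $L^{p+2}$. There are $O(x)$ blocks, so one of these maxima exceeds $x/2$ with probability $O(x^{-p-1})$. Again by \eqref{eq:ros}, the block maximum of $|T_k(g^*-f_j)|$ has $L^p$ norm at most $C\{M_j^{1-p/2}+2^{j(1/p-1/2)}\}$, which is summable in $j$. With \eqref{eq:rem}, this shows that $|T_k^*-T_k(f_j)|$ is dominated, over all blocks, by one variable in $L^p$. That variable exceeds $x/2$ with probability $o(x^{-p})$.

(c) Given the data, $T_k^*$ is a centered quadratic form in the multipliers, with Hilbert--Schmidt norm at most $8\|h\|_\infty$. The Hanson--Wright inequality gives $\pr(T_k^*>x)\le2e^{-x/C}$ for $x\ge1$. Take a union bound over $k\le m^a$ with $a$ small, and apply Proposition~\ref{prop:two}.
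\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $\mu_m=O(m^{-1/3})$. Direct calculation gives $\widehat h_3(1,2)=(2X_1X_2-X_1X_3-X_2X_3)/6$, and the other two values follow by symmetry.

(a) Choose increasing $m_i\ge3$ with $\max(\epsilon_{m_i},1/\log m_i)\le4^{-i}i^{-p}$, and put $x_i=i\log m_i$. Let $X_1$ be symmetric with $\pr(|X_1|=x_i)=2^{-i}x_i^{-p}$, and place the remaining mass at $\pm1$. Then $\E|X_1|^p<\infty$. We have $T_3^*=X_1V+V'$, where $(V,V')$ is independent of $X_1$ and $V\ne0$ almost surely. Choose $K$ such that $\{|V|\ge1/K,\,|V'|\le K\}$ has probability at least $1/2$. For large $i$ we have $x_i/K-K>3c\log m_i$. By symmetry,
\[
 \pr(T_3^*>3c\log m_i)\ge2^{-i-2}i^{-p}(\log m_i)^{-p}.
\]
The second inequality of Proposition~\ref{prop:two} now gives the claim at $m=m_i$ for all large $i$.

(b) Let $X_1$ equal $M$ and $-M$ with probability $1/(2M^2)$ each, and zero otherwise. Then $\sigma=1$, so the exponent $\gamma$ in Proposition~\ref{prop:two}, taken with $p=3$ and $a=1/2$, does not depend on $M$. When $X_1=X_2=M$ and $X_3=0$,
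\[
 T_3^*=M^2\{2\xi_1\xi_2-\xi_3(\xi_1+\xi_2)\}/6 .
\]
This exceeds $3c\log m$ if $\xi_3<0$ and $\xi_1,\xi_2>3(c\log m)^{1/2}/M$. Hence $\pr(T_3^*>3c\log m)\ge m^{-10c/M^2}$ for large $m$. Choose $M$ with $10c/M^2<\min(\beta,\gamma,1/3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Replace $Q$ by $\max_jQ_j$, which is stationary and reversible. The new variable $H$ is the maximum of $J$ variables covered by Lemma~\ref{lem:lim}. The tail and H\"older bounds therefore follow by a union bound, as do \eqref{eq:rem}, \eqref{eq:tail} and the bounds on the early statistics. Multiplication by $\xi$ is an isometry of $L^2$, so the kernels $g_j^*$ and the kernels $g_j$ have the same joint chaos law. Step~2 now uses Lemma~\ref{lem:crude} with $J$ kernels, and Step~3 uses it with $J$ and $2J$ kernels. Nothing else changes.
\end{proof}

\section{Proof of Theorem~\ref{thm:fast}}\label{app:B}

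Fix $\delta>0$ below a small absolute constant. Let $n$ be a large parameter and $\omega=n^\delta$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le\omega^Cb$ for large $n$ with an \emph{absolute} exponent $C$. Two integers $K$ and $r$, depending only on $\delta$, will denote a rank and a moment order. An event is \emph{negligible} if its probability is $O(n^{-R})$, where $R$ can be made as large as needed by increasing $K$ and $r$. The exponents hidden in $\prec$ do not depend on $\delta$, $K$, $r$ or $R$. Pathwise bounds are understood to hold outside a negligible event.

For a symmetric Hilbert--Schmidt operator $A$, let $F_A$ be the law of $H$ formed with the eigenvalues of $A$. Fix a constant $C_1$. We call $A$ \emph{regular} if $\|A\|_\HS\le C_1$ and $A$ has at least $K$ eigenvalues of modulus at least $1/C_1$. Replacing $C_1$ by a fixed multiple is harmless.

\subsection{Survival near the boundary}

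Let $dY=-Y\,ds/2+dW$, where $W$ is a standard, possibly cylindrical, Brownian motion and $Y_0\sim N(0,\varsigma I)$ with $0\le\varsigma\le1$. Given numbers $v,b$ and a vector $z$, put
\begin{equation}\label{eq:state}
\begin{gathered}
 Q_s=e^{-s}v+2e^{-s/2}\ip z{Y_s}+\ip{AY_s}{Y_s}-\E\ip{AY_s}{Y_s},\\
 Z_s=e^{-s/2}z+AY_s,\qquad D_s=b+cs-Q_s .
\end{gathered}
\end{equation}
In infinite dimension the centered quadratic form is an $L^2$ limit. It\^o's formula gives
\[
 dQ=-Q\,ds+2\ip Z{dW},\qquad dZ=-Z\,ds/2+A\,dW,
\]
so $(Q,Z)$ is Markov. The stationary chaos process is the case $v=0$, $z=0$, $\varsigma=1$.

\begin{lemma}\label{lem:surv}
Let $\|A\|_\HS\le C_1$, $\varsigma=0$, $|v|+\|z\|\prec1$, $z\ne0$ and $D_0=d\ge0$. Then $\pr(D_s\ge0\text{ for all }s)\prec d/\|z\|^2+n^{-R}$.
\end{lemma}

\begin{proof}
Let $\ell=\|z\|^2\omega^{-C}$ with $C$ large. On $[0,\ell]$ we have $\|Z_s\|\ge\|z\|/2$ and $Q_s\prec1$. So $D$ has drift $O_\prec(1)$, and its quadratic variation grows at rate at least $\|z\|^2$. After a time change, survival forces a standard Brownian motion to stay below a line $d+\mu t$ for $t\le t_0=\|z\|^2\ell$, where $\mu\prec\|z\|^{-2}$. By the Bachelier--L\'evy formula, this has probability at most $2d(\mu+t_0^{-1/2})\prec d/\|z\|^2$.
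\end{proof}

\begin{lemma}\label{lem:lip}
For every $\delta'>0$ and every compact interval $I\subset\{0<F<1\}$, we have $F(x+t)-F(x)\le Ct^{1-\delta'}$ for $x\in I$ and $0<t\le1$.
\end{lemma}

\begin{proof}
For $x'$ near $I$ and $t>0$,
\begin{equation}\label{eq:conc}
 \pr(|Q_0-x'|\le t)\le Ct\log(2+1/t).
\end{equation}
If the rank is at least two, the characteristic function of $Q_0$ is $O\{(1+|u|)^{-1}\}$, and \eqref{eq:conc} follows from Esseen's concentration inequality. If the rank is one, the density of $Q_0$ is bounded away from the point $-\lambda_1$. That point lies outside $I$, because $F(-\lambda_1)\in\{0,1\}$.

Take $\eta=1/n$ and $b=x$. We have $\sup_{s\le\eta}\|Z_s-Z_\eta\|\prec\eta^{1/2}$, so the quadratic variation of $Q$ on $[0,\eta]$ is $O_\prec(\eta\|Z_\eta\|^2+\eta^2)$. A standard Brownian motion is bounded by $\omega(t+\eta^2)^{1/2}$ for all $t\le1$. On the event in \eqref{eq:shift} we thus have
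\[
 0\le D_\eta\prec\eta^{1/2}\|Z_\eta\|+\eta,
\]
and $D$ stays nonnegative after $\eta$. By \eqref{eq:conc}, the part where $\|Z_\eta\|\le\eta^{1/2}$ has probability $O_\prec(\eta)$. Now let $y<\|Z_\eta\|\le2y$, with $y$ dyadic and $\eta^{1/2}/2\le y\le\omega$. By \eqref{eq:conc} and Lemma~\ref{lem:surv}, this part has probability $O_\prec(y\eta^{1/2}\cdot\eta^{1/2}/y)$. There are $O(\log n)$ such $y$. Hence $F(x+c/n)-F(x)\prec1/n$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{An expansion of the survival probability}

In this subsection the dimension is finite, but no bound depends on it. Let $A$ be regular, $|v|+\|z\|+|b|\le\omega^3$ and $0\le w\le2$. We consider two cases:
\begin{enumerate}[label=(\Roman*)]
\item $\varsigma=0$ and $\|z\|\ge\omega^{-1}$, in which case we put $\rho=(D_0)_++w^{1/2}$;
\item $\varsigma\ge1/2$ and $w=1$, in which case we put $\rho=1$.
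\end{enumerate}
A continuous process $\chi=(\chi_0,\chi_1)$, with $\chi_0$ scalar and $\chi_1$ a vector, is \emph{admissible} if it is centered, independent of $Y$, and
\[
 \|\chi(s)\|_{L^r}\le\omega^4n^{-1/2},\qquad\|\chi(s)-\chi(s')\|_{L^r}\le\omega^4n^{-1/2}|s-s'|^{1/2}.
\]
Put $N_s=\chi_0(s)+\ip{\chi_1(s)}{Y_s}$ and $u(\chi)=\pr(D_s-N_s>0\text{ for all }s\ge w)$.

\begin{lemma}\label{lem:exp}
We have $u(0)\prec\rho+n^{-2}$. There is an absolute constant $C_2$ such that, if $\rho\ge\omega^{C_2}n^{-1/2}$, then every admissible $\chi$ satisfies
\[
 u(\chi)=u(0)+\Lambda(\chi)+O_\prec(n^{-3/2}\rho^{-2}),\qquad\Lambda(\chi)\prec n^{-1}\rho^{-1}.
\]
Here $\Lambda(\chi)$ depends on $\chi$ only through its covariance function, and does so linearly.
\end{lemma}

\begin{proof}
\emph{Step 1: path bounds.} On each unit interval beyond $\omega^4$, the supremum of $|Q|+|N|$ is bounded in $L^r$, while $b+cs\ge cs/2$. A crossing after $\omega^4$ is therefore negligible, and we restrict all survival events to $[w,\omega^4]$. For a path $f$ on $[0,\omega^4+1]$, let
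\[
 [f]=\sup_s\|f_s\|+\sup_{s,s'}\frac{\|f_s-f_{s'}\|}{\max(|s-s'|,n^{-4})^{1/2}}.
\]
Kolmogorov's chaining argument and Markov's inequality give $[Q]+[Z]\prec1$ and $[\chi]+[N]\prec n^{-1/2}$.

We also have $\inf_s\|Z_s\|\ge\omega^{-4}$. In case (I) this holds for $s\le\omega^{-6}$, because then $\|AY_s\|\le\omega^{-2}$. At all other times, and throughout case (II), $Y_s$ has covariance at least $\omega^{-6}I/2$. The projection of $Z_s$ on the $K$ leading eigenvectors then has density at most $C\omega^{3K}$. Hence $\pr(\|Z_s\|\le2\omega^{-4})\le C\omega^{-K}$. Since $[Z]\prec1$, a union bound over $O_\prec(1)$ times proves the claim.

In case (I), $(D_w)_+\prec\rho+n^{-2}$, and Lemma~\ref{lem:surv} applied at time $w$ gives $u(0)\prec\rho+n^{-2}$. In case (II) this bound is trivial. From now on put $\varepsilon=n^{-1/2}/\rho\le\omega^{-C_2}$, and note that $\rho\prec1$.

\emph{Step 2: a shift that cancels the perturbation.} Replacing $Y$ by $Y+V$ turns $D-N$ into $D-\mathcal R(V)$, where
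\[
 \mathcal R(V)=N+2\ip ZV+\ip{AV}V+\ip{\chi_1}V .
\]
Put $\widetilde Z=Z/\{2\max(\|Z\|^2,\omega^{-8})\}$, so that $2\ip Z{\widetilde Z}=1$ by Step~1. Define
\[
 \eta^{(1)}=-N\widetilde Z,\qquad\eta^{(2)}=-\{\ip{A\eta^{(1)}}{\eta^{(1)}}+\ip{\chi_1}{\eta^{(1)}}\}\widetilde Z,\qquad\eta=\eta^{(1)}+\eta^{(2)}.
\]
Then $[\eta^{(k)}]\prec n^{-k/2}$ and
\[
 \mathcal R(\eta)=2\ip{A\eta^{(1)}}{\eta^{(2)}}+\ip{A\eta^{(2)}}{\eta^{(2)}}+\ip{\chi_1}{\eta^{(2)}}\prec n^{-3/2}.
\]
Choose $\iota=\omega^Cn^{-3/2}$ with $C$ so large that $|\mathcal R(\eta)|\le\iota/8$.

\emph{Step 3: an adapted approximation of finite energy.} The path $\eta$ is too rough for Girsanov's theorem. We approximate it on a time scale given by
\[
 \bar\rho_s=|D_s|+(w-s)_+^{1/2}+\iota .
\]
Note that $\bar\rho_0\ge\rho$ and $[\bar\rho]\prec1$. Let $\tau$ be the first $s\ge w$ with $D_s\le-\iota$, or $\omega^4$ if that is smaller. We claim that
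\begin{equation}\label{eq:green}
 \int_0^\tau\bar\rho_s^{-2}\,ds\prec1 .
\end{equation}
The integral over $[0,w]$ is $O(\log n)$. If $\tau>w$, then $\bar D=D+2\iota$ lies in $[\iota,2\bar\rho]$ on $[w,\tau]$. With $\mathcal I=\int_w^\tau\|Z\|^2\bar D^{-2}ds$, It\^o's formula for $\log\bar D$ gives
\[
 2\mathcal I=\log(\bar D_w/\bar D_\tau)+\int_w^\tau\frac{c+Q}{\bar D}\,ds-2\int_w^\tau\frac{\ip Z{dW}}{\bar D}.
\]
The first term is at most $C\log n$. The second is $O_\prec(\mathcal I^{1/2})$, by the Cauchy--Schwarz inequality and Step~1. The third has quadratic variation $4\mathcal I$, so it is at most $\mathcal I+\omega$ by the exponential martingale inequality. Thus $\mathcal I\prec1$, and \eqref{eq:green} follows.

Define stopping times $s_0=0$ and $s_{i+1}=s_i+\min(1,\upsilon\bar\rho_{s_i}^2)$, ending with the first $s_i\ge\tau$. Here $\upsilon$ is a negative power of $\omega$. It is chosen so that the minimum equals its second argument and $\bar\rho$ stays within a factor two of $\bar\rho_{s_i}$ on $[s_i,s_{i+1}]$. These intervals have length at least $n^{-4}$ and do not depend on $\chi$. Each one ending before $\tau$ contributes at least $\upsilon/4$ to \eqref{eq:green}, so their number is $O_\prec(1)$.

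Let $V^{(k)}$ be linear on each interval, with $V^{(k)}_0=0$ and $V^{(k)}_{s_{i+1}}=\eta^{(k)}_{s_i}$. This process is adapted when $\chi$ is included in the initial $\sigma$-field. Put $\beta^{(k)}=\dot V^{(k)}+V^{(k)}/2$ on these intervals and $\beta^{(k)}=0$ afterwards. Write $V=V^{(1)}+V^{(2)}$ and $\beta=\beta^{(1)}+\beta^{(2)}$. The integral of $\|\dot V^{(k)}\|^2$ is $O_\prec(n^{-k}\rho^{-2})$ on the first interval. On each later interval it is $O_\prec(n^{-k})$, because adjacent intervals have comparable lengths. Similarly, $\|V_s-\eta_s\|$ is $O_\prec(n^{-1/2})$ on the first interval and $O_\prec(n^{-1/2}\bar\rho_s)$ on the others. Hence
\begin{equation}\label{eq:energy}
 \int\|\beta^{(k)}\|^2ds\prec\varepsilon^{2k},\qquad\|V_s-\eta_s\|\prec\varepsilon\bar\rho_s\quad(s\le\tau).
\end{equation}
For $C_2$ large it follows that $|\mathcal R_s(V)|\le(|D_s|+\iota)/4$ on $[w,\tau]$. So $D-\mathcal R(V)$ has the sign of $D$ there whenever $|D|\ge\iota$.

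Let $\mathcal S$ and $\mathcal S'$ be the events that $D$ and $D-\mathcal R(V)$, respectively, are positive on $[w,\omega^4]$. They can differ only if $|\inf_{[w,\omega^4]}D|\le\iota$. At the first $s\ge w$ with $D_s\le\iota$, apply Lemma~\ref{lem:surv} to the boundary raised by $\iota$. This gives $\pr(\mathcal S\triangle\mathcal S')\prec\iota$.

\emph{Step 4: change of measure.} Adding the drift $\beta$ to $W$ adds $V$ to $Y$. Switch the drift off if its energy reaches one, which is a negligible event. Girsanov's theorem gives, up to a negligible error,
\[
 u(\chi)=\E(\mathcal E\one_{\mathcal S'}),\qquad\mathcal E=\exp\Bigl(-\int\ip\beta{dW}-\frac12\int\|\beta\|^2ds\Bigr).
\]
Since $\E\mathcal E^2\le e$, negligible events remain negligible under this weight. By \eqref{eq:energy} and the exponential martingale inequality, $\int\ip{\beta^{(k)}}{dW}\prec\varepsilon^k$. Therefore $\mathcal E\le2$ and $\mathcal E=1+\ell_1+\ell_2+O_\prec(\varepsilon^3)$, where
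\[
 \ell_1=-\int\ip{\beta^{(1)}}{dW},\qquad\ell_2=\frac{\ell_1^2}2-\int\ip{\beta^{(2)}}{dW}-\frac12\int\|\beta^{(1)}\|^2ds\prec\varepsilon^2 .
\]
The $L^2$ norms of $\ell_1$ and $\ell_2$ are bounded by a fixed power of $n$, because $s_{i+1}-s_i\ge n^{-4}$ and $\|\widetilde Z\|\le\omega^4$ always. Negligible events can thus be ignored in their expectations too. As $\pr(\mathcal S)\prec\rho$, we obtain
\[
 u(\chi)=u(0)+\E(\one_{\mathcal S}\ell_1)+\E(\one_{\mathcal S}\ell_2)+O_\prec(\rho\varepsilon^3+\iota).
\]
Given $Y$, the variable $\ell_1$ is a linear form and $\ell_2$ is a quadratic form in the finitely many values $\chi(s_i)$. Since $\chi$ is centered and independent of $Y$, the first expectation vanishes. The second is linear in the covariance of $\chi$ and is $O_\prec(\rho\varepsilon^2)$. We take it as $\Lambda(\chi)$.
\end{proof}

\subsection{Bounded kernels of large rank}

\begin{proposition}\label{prop:be}
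Let $f$ be a canonical kernel with $|f|\le m^\delta$ and a regular operator $A$. Put $M_n=2\sum_{i<j\le n}f(X_i,X_j)$. Let $A_m(f)$ be the $m\times m$ matrix with entries $f(X_i,X_j)/m$ and zero diagonal. There is an absolute constant $C_3$ such that, for $|x|\le C_1$,
\begin{enumerate}[label=(\alph*)]
\item $|\pr\{M_n/n<x+c\log(n/m)\text{ for all }n\ge m\}-F_A(x)|\le Cm^{-1/2+C_3\delta}$;
\item $|F_{A_m(f)}(x)-F_A(x)|\le Cm^{-1/2+C_3\delta}$ outside an event of probability $Cm^{-3}$.
\end{enumerate}
Here $C$ depends only on $\delta$, $c$ and $C_1$.
\end{proposition}

\begin{proof}
As in Lemma~\ref{lem:crude}, we may assume $f(x,y)=\ip{A\phi(x)}{\phi(y)}$, with $\phi(X)$ finite-dimensional, centered and of identity covariance. Indeed, conditional expectations on fine partitions preserve the hypotheses, and for fixed $m$ the quantities in the statement converge along them. We have $\|A\phi\|\le m^\delta$. The coordinates of $\phi$ along the $K$ leading eigenvectors $e_1,\ldots,e_K$ are therefore bounded by $Cm^\delta$.

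(a) Put $S_n=\sum_{i\le n}A\phi(X_i)$ and $d_n=x+c\log(n/m)-M_n/n$. The Gaussian continuation of a state $(M,S)$ at time $n$ is
\[
 M(t)=M+2\ip S{\mathsf W_t}+\ip{A\mathsf W_t}{\mathsf W_t}-(t-n)\tr A,
\]
where $\mathsf W$ is a Brownian motion started from zero at time $n$. Let $u_n(M,S)$ be the probability that $M(t)/t<x+c\log(t/m)$ for all real $t\ge n\vee m$. Then $u_0(0,0)=F_A(x)$, and $u_n(M_n,S_n)=0$ if $n\ge m$ and $d_n\le0$.

\emph{Good states.} At step $n$ we use the large parameter $\bar n=n\vee m$, so $\omega=\bar n^\delta$. Call the state $(M,S)=(M_{n-1},S_{n-1})$ good if
\[
 |M|\le\omega^2\bar n,\qquad\|\ip S\phi\|_{L^r(P)}\le\omega^2\bar n^{1/2},\qquad\|S\|\ge2\omega^{-1}n^{1/2}\ \text{ when }n\ge m/6 .
\]
By moment bounds, the first two conditions fail only on negligible events. For the third, cover a dyadic block of times by a grid of $O(\omega^8)$ points. Between grid points $S$ varies by at most $\omega^{-2}n^{1/2}$. At a grid point we use the Berry--Esseen bound for convex sets \citep{Ben03}. For centered i.i.d.\ vectors $\psi_i$ in $\mathbb R^K$ with identity covariance, its error is at most $C_K\E\|\psi_1\|^3n^{-1/2}$. Applied to the $K$ leading coordinates, it gives
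\[
 \pr(\|S\|\le3\omega^{-1}n^{1/2})\le C\omega^{-K}+C\omega^3n^{-1/2}.
\]
Summing over blocks, all states are good except with probability $O(m^{-1/2+C\delta})$.

\emph{One step.} Fix a good state $(M,S)$. The data change it by $(\Delta M,\Delta S)=(2\ip S{\phi(X_n)},A\phi(X_n))$. One unit of Gaussian continuation changes it by $(2\ip SG+\ip{AG}G-\tr A,\,AG)$, with $G$ standard normal.

Set $t_0=n$ if $n\ge m/6$, and $t_0=m/e$ otherwise. Put $t=t_0e^s$ and $Y_s=\mathsf W_t/t^{1/2}$. The continuation of $(M,S)$ from time $n$, divided by $t$, is then the process $Q$ of \eqref{eq:state} with
\[
 v=M/t_0,\qquad z=S/t_0^{1/2},\qquad\varsigma=1-n/t_0 .
\]
Take $b=x+c\log(t_0/m)$ and $w=\{\log(m/t_0)\}_+$. We are in case (I) or (II), respectively. A change of state acts as the perturbation $\chi=(\Delta M/t,\,2\Delta S/t^{1/2})$, which is admissible for both kinds of step.

The two perturbations have the same covariance, apart from the term $(\ip{AG}G-\tr A)/t$. This term is uncorrelated with the rest and is $\bar n^{-1/2}$ times an admissible process. It therefore changes $\Lambda$ by $O_\prec(\bar n^{-2}\rho^{-1})$. Write $\rho_n$ for the value of $\rho$ at this step. We claim that
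\begin{equation}\label{eq:step}
 \E\{u_n(M_n,S_n)\mid X_1,\ldots,X_{n-1}\}-u_{n-1}(M,S)\prec\bar n^{-3/2}(\rho_n+\bar n^{-1/2})^{-2}.
\end{equation}
If $\rho_n\ge\omega^C\bar n^{-1/2}$ with $C\ge C_2$ large, a monitored crossing of the continuation during $[n-1,n]$ is negligible. Then $u_{n-1}(M,S)$ is the mean of $u_n$ after the Gaussian step, up to a negligible error, and \eqref{eq:step} follows from Lemma~\ref{lem:exp}. Otherwise both terms on the left are $O_\prec(\bar n^{-1/2})$. This follows from the first claim of that lemma, applied to the states at times $n-1$ and $n$.

\emph{Summation.} Let $\mathsf t$ be the first time $n$ at which the state is not good, or $n\ge m$ and $d_n\le0$. We sum \eqref{eq:step} up to $\mathsf t\wedge n'$ and let $n'\to\infty$. Since $(M_{n'}/n',S_{n'}/\sqrt{n'})$ is tight and the boundary diverges, $u_{n'}(M_{n'},S_{n'})\to1$ in probability. So it suffices to bound the expected sum of the right sides of \eqref{eq:step}. For $n\le m$ we have $\rho_n^2\ge(m-n)/m$, and these steps contribute $O_\prec(m^{-1/2})$.

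For $n>m$ we have $\rho_n=(d_{n-1})_++O_\prec(1/n)$. Consider a block $n_0\le n<2n_0$ with $n_0=2^jm$, and put $d_*=\omega^Cn_0^{-1/2}$. On $\{n<\mathsf t\}$ the increment $\Delta=d_{n+1}-d_n$ has conditional moments satisfying
\[
 \E_n\Delta\prec1/n,\qquad1/n\prec\E_n\Delta^2,\qquad\E_n|\Delta|^3\prec n^{-3/2}.
\]
Let $\mathsf L(d)=\log\max(d+2d_*,d_*)$. For $d>0$ and $y=\Delta/(d+2d_*)$,
\[
 \mathsf L(d+\Delta)-\mathsf L(d)\le y-y^2/2+5|y|^3 .
\]
If the exponent in $d_*$ is large enough, the conditional mean of the right side is at most $\omega^{C'}n^{-1}-\omega^{-C'}n^{-1}(d_n+2d_*)^{-2}$, with $C'$ absolute. Also $\mathsf L\ge\log d_*$ everywhere, and $\mathsf L\le C\log n_0$ at a good state. Telescoping gives
\[
 \E\sum_{n_0\le n<2n_0\wedge\mathsf t}n^{-1}(d_n+2d_*)^{-2}\prec1 .
\]
The block thus contributes $O(n_0^{-1/2+C\delta})$. Summing over $j$ proves (a).

(b) The large parameter is now $m$. Let $\xi_i$ be scalar and $Y^i$ vector-valued stationary OU processes, all independent. For $0\le k\le m$, put $\bar Y=\sum_{k<i\le m}Y^i$ and consider the process
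\[
 \frac1m\Bigl\{\sum_{i\ne j\le k}\xi_i\xi_jf(X_i,X_j)+2\sum_{i\le k}\xi_i\ip{A\phi(X_i)}{\bar Y}+\ip{A\bar Y}{\bar Y}-(m-k)\tr A\Bigr\}.
\]
Given the data, it is the chaos process of a matrix $\mathcal A_k$. The nonzero spectra of $\mathcal A_0$ and $\mathcal A_m$ are those of $A$ and $A_m(f)$. Deleting the terms that contain $\xi_k$ gives the chaos process of a matrix $\mathcal B_k$, driven by $Y=(\xi_1,\ldots,\xi_{k-1},\bar Y/\sqrt{m-k})$. The last block is omitted when $k=m$. Define
\[
 \Xi y=m^{-1/2}\bigl(\ip y{\phi(X_1)},\ldots,\ip y{\phi(X_{k-1})},\sqrt{m-k}\,y\bigr).
\]
The processes of $\mathcal A_k$ and $\mathcal A_{k-1}$ are the perturbations of that of $\mathcal B_k$ by, respectively,
\[
 \chi=\bigl(0,\,2m^{-1/2}\xi_k\,\Xi A\phi(X_k)\bigr),\qquad\chi'=\bigl(m^{-1}\{\ip{AY^k}{Y^k}-\tr A\},\,2m^{-1/2}\,\Xi AY^k\bigr).
\]
Both are admissible given the data, because $\|\Xi A\phi\|\le\omega$ and hence $\|\Xi A\|_\HS\le\omega$.

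The matrix $\mathcal B_k$ is regular outside a negligible event. Indeed, $\E\|\mathcal B_k\|_\HS^2\le\|A\|_\HS^2$. The means of $\ip{\Xi e_a}{\Xi e_b}$ and $\ip{\Xi e_a}{\mathcal B_k\Xi e_b}$ are within $O(1/m)$ of $\ip{e_a}{e_b}$ and $\ip{e_a}{Ae_b}$. Changing one observation changes each of these three random quantities by $O_\prec(1/m)$. By the bounded differences inequality they are within $O_\prec(m^{-1/2})$ of their means. So a $K$-dimensional compression of $\mathcal B_k$ has all singular values bounded below, which proves regularity.

Regularity of $\mathcal B_k$ depends only on $X_1,\ldots,X_{k-1}$. When it holds, apply Lemma~\ref{lem:exp} in case (II) with $v=0$, $z=0$, $\varsigma=1$ and $b=x-c$. This gives
\[
 F_{\mathcal A_k}(x)-F_{\mathcal A_{k-1}}(x)=\Lambda(\chi)-\Lambda(\chi')+O_\prec(m^{-3/2})\prec1/m .
\]
The covariance of $\chi$, averaged over $X_k$, equals the covariance of the vector part of $\chi'$. The scalar part of $\chi'$ changes $\Lambda$ by $O_\prec(m^{-2})$, as in (a). Hence the displayed difference has conditional mean $O_\prec(m^{-3/2})$ given $X_1,\ldots,X_{k-1}$. Azuma's inequality, applied to these differences multiplied by the indicators of regularity, proves (b).
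\end{proof}

\subsection{Completion of the proof}

Let $F^\circ$ be the conditional distribution function of $H^{\circ1}$ given the data. We first show that
\begin{equation}\label{eq:final}
 \sup_{x\in I}|\pr(J_m\le x)-F(x)|\le C\epsilon_m,\qquad\pr\Bigl\{\sup_{x\in I}|F^\circ(x)-F(x)|>C\epsilon_m\Bigr\}\le C\epsilon_m .
\end{equation}

Lemma~\ref{lem:lim} gives two facts for operators of bounded Hilbert--Schmidt norm. First, restricting $H$ to a grid of mesh at most $1/m$ covering $[0,\log^2m]$ costs $O(m^{-1/2}\log^2m)$ in L\'evy distance. This compares $F^\circ$ with $F_{\widehat A}$. Second, the L\'evy distance between $F_A$ and $F_{A'}$ is at most $\|A-A'\|_\HS\log^2m+C/m$. For the second fact, apply the lemma to the chaos process of $A-A'$.

The moment bound for $U$-statistics, applied given $X_1$ and $X_2$, yields $\|\widehat h_m(1,2)-g(X_1,X_2)\|_p\le Cm^{-1/2}$. So $\|\widehat A-A_m(g)\|_\HS$ has $L^p$ norm $O(m^{-1/2})$. By \eqref{eq:rem}, the same holds for $\sup_{n\ge m}|T_n-T_n(g)|$. Both quantities are thus at most $m^{-p/(2p+2)}$ outside an event whose probability is of that order.

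\emph{Infinite rank.} Take $f=g^M$ with $M=m^\delta/4$. For large $m$ its operator is regular, with a constant $C_1$ depending on $g$, $\delta$ and $I$. By \eqref{eq:tail}, there is a constant $C$ such that crossings after time $m^C$ have probability $O(1/m)$, both for $T_n$ and for $T_n(f)$. We have $\|g-f\|_2\le Cm^{-\delta(p-2)/2}$. This bounds the distance between the two operators and the $L^2$ norm of $\|A_m(g)-A_m(f)\|_\HS$. Up to a factor $C(\log m)^{1/2}$, it also bounds the $L^2$ norm of $\max_{m\le n\le m^C}|T_n(g)-T_n(f)|$. Finally $T_n(f)-M_n/n=T_n(f)/n$, whose supremum over $n\ge m$ is $O(1/m)$ in $L^p$. The norm $\|A_m(f)\|_\HS$ is bounded outside a negligible event, as shown above for $\mathcal B_k$.

By Markov's inequality, all these replacements shift the argument $x$ by at most $t$, outside an event of probability $t$, where
\[
 t=C(\log m)^3\{m^{-p/(2p+2)}+m^{-\delta(p-2)/3}\}.
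\]
Apply Proposition~\ref{prop:be}, using part (b) on a grid of mesh $1/m$ in $x$. With Lemma~\ref{lem:lip}, this gives \eqref{eq:final} with $t^{1-\delta'}+m^{-1/2+C_3\delta}$ in place of $\epsilon_m$. Take $\delta=3/\{2(p-2+3C_3)\}$, enlarging $C_3$ first so that $\delta$ is small enough. Then
\[
 \frac{\delta(p-2)}3=\frac12-C_3\delta=\frac{p-2}{2p-4+6C_3}.
\]
For small $\delta'$ we obtain \eqref{eq:final} with $C_0=6C_3$.

\emph{Finite rank.} Now $g(x,y)=\ip{A\psi(x)}{\psi(y)}$, where $\psi$ is the vector of eigenfunctions and $\E\|\psi\|^p<\infty$. We use the strong approximation of \citet{GZ08}. Centered i.i.d.\ vectors of fixed dimension, with identity covariance and a finite $p$th moment, can be coupled with a Brownian motion so that $\E\max_{k\le n}\|\sum_{i\le k}\psi(X_i)-W_k\|^p\le Cn$. Coupling dyadic blocks independently makes this hold for all $n$ on one space. Write
\[
 (k-1)T_k(g)=\Bigl\langle A\sum_{i\le k}\psi(X_i),\sum_{i\le k}\psi(X_i)\Bigr\rangle-\sum_{i\le k}\ip{A\psi(X_i)}{\psi(X_i)}.
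\]
Use the coupling for the first term and the Marcinkiewicz--Zygmund inequality for the second. It follows that $\sup_{k\ge m}|T_k(g)-\ip{AW_k}{W_k}/k+\tr A|$ has $L^{p/2}$ norm $O(m^{1/p-1/2})$.

Let $\widehat\Sigma=m^{-1}\sum_{i\le m}\psi(X_i)\psi(X_i)^{\top}$. Restoring the diagonal of $A_m(g)$ gives a matrix with the nonzero spectrum of $\widehat\Sigma^{1/2}A\widehat\Sigma^{1/2}$. The Hilbert--Schmidt norms of that diagonal and of $\widehat\Sigma-I$ are also $O(m^{1/p-1/2})$ in $L^{p/2}$. By Markov's inequality, all three errors are at most $m^{-(p-2)/(2p+4)}$ outside an event whose probability is of that order. The two facts above and Lemma~\ref{lem:lip} give \eqref{eq:final} for any $C_0>4$.

\emph{The size.} Choose $I$ with $F(I)=[(1-\alpha)/2,\,1-\alpha/2]$, and put $j=\lceil(1-\alpha)B\rceil$. We may represent $\widehat\kappa^\circ$ as the quantile of $F^\circ$ at $\mathsf U$, where $\mathsf U$ is the $j$th smallest of $B$ independent uniform variables, independent of the data. By Chebyshev's inequality, $|\mathsf U-(1-\alpha)|\le\min(\alpha,1-\alpha)/4$ except with probability $C/B$. By \eqref{eq:final}, $|F(\widehat\kappa^\circ)-\mathsf U|\le C\epsilon_m$ except with probability $C(\epsilon_m+B^{-1})$. Since $\mathsf U$ is independent of $J_m$, the first part of \eqref{eq:final} gives
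\[
 \alpha_m^\circ=1-\E\mathsf U+O(\epsilon_m+B^{-1})=1-\frac j{B+1}+O(\epsilon_m+B^{-1})=\alpha+O(\epsilon_m+B^{-1}).
\]
This proves Theorem~\ref{thm:fast}.\qed

\end{document}
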